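\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx,enumitem}
\usepackage[text={16.5cm,22.25cm}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Zen}{\mathcal Z}
\newcommand{\Pick}{\mathcal N}
\newcommand{\Disc}{\mathcal B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Step}[1]{\medskip\noindent\textsc{#1.}}

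\begin{document}
\title[Sharp estimates for the embeddability problem]{Centralizers and the embeddability problem: sharp estimates in the unit disc and a counterexample in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'iaz-Madrigal and Gumenyuk proved that a non-elliptic univalent self-map $\varphi$ of the unit disc embeds in a continuous one-parameter semigroup if it commutes with univalent self-maps whose linearization coefficients $c$ satisfy $c\to0$ and $\Arg c\to0$. We show that a single such self-map already places $\varphi$ within $O(|c|^2+|\Arg c|)$ of an embeddable one, and that both exponents are optimal. This determines the order of the radius and of the opening of the sector in their dichotomy. We also show that the dichotomy fails in the unit ball of every dimension $d\ge2$: there is a non-embeddable univalent self-map having iterative roots of all orders, a sequence of which tends to the identity.
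\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic self-map $\varphi$ of the unit disc $\D$ is called \emph{embeddable} if $\varphi=\phi_1$ for some continuous one-parameter semigroup $(\phi_t)$ of holomorphic self-maps of $\D$. Deciding when this happens is a classical problem of iteration theory. It is settled for linear-fractional maps \cite{LFM}. For general maps there is a criterion in terms of solutions to Abel's equation \cite{EGRS}, but these solutions can rarely be computed.

An embeddable map commutes with many other maps. Building on the study of commuting self-maps by Behan \cite{Behan} and Cowen \cite{Cowen}, Contreras, D\'iaz-Madrigal and Gumenyuk \cite{CDG} turned this observation into a criterion. Let $\U(\D)$ be the set of univalent self-maps of $\D$, let $\varphi\in\U(\D)$ be non-elliptic with Denjoy--Wolff point $\tau$, and let $\Zen(\varphi)$ be its centralizer in $\U(\D)$. Each $\psi\in\Zen(\varphi)$ has a \emph{coefficient}
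\begin{equation}\label{coef}
c_{\varphi,\psi}:=\begin{cases}
\displaystyle\angle\lim_{z\to\tau}\big(\psi(z)-z\big)/\big(\varphi(z)-z\big)&\text{if $\varphi$ is parabolic,}\\[1ex]
\log\psi'(\tau)/\log\varphi'(\tau)&\text{if $\varphi$ is hyperbolic.}
\end{cases}
\end{equation}
Denote the set of these coefficients by $\mathcal A^*_\varphi$. The main theorem of \cite{CDG} has two components. First, if $\id$ is not isolated in $\Zen(\varphi)$, then $\Zen(\varphi)$ contains a non-trivial continuous one-parameter semigroup. Second, either $\varphi$ is embeddable or $\mathcal A_\varphi^*$ misses some sector
$$\Sigma(r,\delta):=\{c\in\C:0<|c|<r,\ |\Arg c|<\delta\}.$$
For hyperbolic maps, the latter alternative amounts to $\id$ being isolated in $\Zen(\varphi)$.

The same authors later developed simultaneous linearization without univalence \cite{CDG1,CDG2} and used it to remove the univalence hypothesis from the first component \cite{CDG3}. Mino \cite{Mino} obtained the analogues for elliptic maps. All these theorems are qualitative. They give no lower bound for $r$ or $\delta$, and they draw no conclusion from one commuting map close to the identity.

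In this paper we obtain optimal estimates. From now on, \emph{semigroup} means non-trivial continuous one-parameter semigroup. Let $\rho$ be the hyperbolic distance and $\Disc(L):=\{z:\rho(0,z)\le L\}$.

\begin{theorem}\label{main}
For all $R,L>0$ there is $C=C(R,L)$ with the following property. Let $\varphi\in\U(\D)$ be non-elliptic, with Denjoy--Wolff point $\tau$ and with $\rho(0,\varphi(0))\le R$. Let $\psi\in\Zen(\varphi)\setminus\{\id\}$, and put
$$c:=c_{\varphi,\psi},\qquad\varepsilon:=\min\{|c|,\ \rho(0,\psi(0))\}.$$
\begin{enumerate}[label={\rm(\Alph*)}]
\item There is a semigroup with Denjoy--Wolff point $\tau$ whose infinitesimal generator $G$ satisfies
$$|G(0)|=1\qquad\text{and}\qquad|G\circ\varphi-\varphi'G|\le C\varepsilon^2\quad\text{in }\Disc(L).$$
\item There is a semigroup $(\phi_t)$ with Denjoy--Wolff point $\tau$ such that
$$\rho\big(\varphi(z),\phi_1(z)\big)\le C\big(\varepsilon^2+|\Arg c|\big)\quad\text{for all }z\in\Disc(L).$$
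\end{enumerate}
\end{theorem}

The identity $G\circ\varphi=\varphi'G$ means that $\varphi$ commutes with the semigroup generated by $G$. Thus the two components of the theorem in \cite{CDG} are the limit cases of (A) and (B); see Remark~\ref{limit}. To restate (B) as a dichotomy, define the \emph{embedding defect}
$$\dd(\varphi):=\inf_{(\phi_t)}\ \max_{z\in\Disc(1)}\rho\big(\varphi(z),\phi_1(z)\big),$$
where $(\phi_t)$ runs over the semigroups with Denjoy--Wolff point $\tau$.

\begin{corollary}\label{dichotomy}
For every $R>0$ there is $\kappa>0$ such that each non-elliptic $\varphi\in\U(\D)$ with $\rho(0,\varphi(0))\le R$ satisfies exactly one of the following:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dd(\varphi)>0$, and $\mathcal A_\varphi^*$ misses the sector $\Sigma\big(\kappa\sqrt{\dd(\varphi)},\,\kappa\,\dd(\varphi)\big)$;
\item $\varphi$ is embeddable.
\end{enumerate}
Moreover, if $\varphi$ has an iterative root of order $n$, then $\dd(\varphi)\le1/(\kappa n)^{2}$.
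\end{corollary}

None of the exponents can be improved.

\begin{theorem}\label{sharp}
There are $R,\kappa>0$ for which the following statements hold, with all maps $\varphi_n,\varphi$ moving the origin by a hyperbolic distance at most $R$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item In each of the three non-elliptic classes (hyperbolic, parabolic of zero step, parabolic of positive step) and for every large $n$, there is $\varphi_n\in\U(\D)$ which has an iterative root of order $n$ and satisfies $\dd(\varphi_n)\ge\kappa/n^2$. Moreover, $\max_{\Disc(1)}|G\circ\varphi_n-\varphi_n'G|\ge\kappa/n^2$ for every generator $G$ with the same Denjoy--Wolff point and $|G(0)|=1$.
\item In each of the two parabolic classes and for every small $\theta>0$, there is $\varphi\in\U(\D)$ such that $\mathcal A^*_\varphi\supset\{te^{i\theta}:t\ge0\}$ and $\dd(\varphi)\ge\kappa\theta$.
\end{enumerate}
\end{theorem}

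We also show that the exponent $2$ fails without univalence (Remark~\ref{nonuni}) and that $C$ must depend on $R$ (Example~\ref{exR}).

Approximating $\psi$ by the semigroup generated by $\psi-\id$, as in the Chernoff product formula (see e.g.\ \cite{AW}), gives only a first-order estimate. To reach the second order we factor $\psi$ by Loewner's method and use the classical Campbell--Hausdorff expansion, in which Lie brackets of generators appear. Such brackets are in general not generators. The new ingredient is Lemma~\ref{bracket}: if $A$ and $B$ are generators, then $A+B+\eta[A,B]$ is within $O(\eta^2)$ of a generator. A different way of attaching a semigroup to a self-map, on an invariant subdomain, is due to Bracci and Roth \cite{BR}.

It is natural to ask whether the dichotomy holds in several variables. Its weakest form would say that a non-elliptic univalent map is embeddable if it has roots of all orders, some of which tend to the identity. Even this is false.

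\begin{theorem}\label{ball}
For every $d\ge2$ there are a univalent parabolic self-map $\varphi$ of the unit ball of $\C^d$, univalent self-maps $\psi_j$ of the ball, and integers $n_j$ divisible by $j!$, such that
$$\psi_j^{\circ n_j}=\varphi\quad\text{for all }j,\qquad\psi_j\to\id\quad\text{locally uniformly},$$
and $\varphi$ is not embeddable.
\end{theorem}

Any additive coefficient on the centralizer that equals $1$ at $\varphi$ must equal $1/n_j$ at $\psi_j$. Hence no definition of the coefficient can make the sector dichotomy true in the ball.

Section~\ref{S2} collects the preliminaries. Section~\ref{S3} contains the approximation of univalent self-maps near the identity, from which Theorem~\ref{main} and Corollary~\ref{dichotomy} are deduced in Section~\ref{S4}. The examples in Section~\ref{S5} prove Theorem~\ref{sharp}, and Section~\ref{S6} is devoted to Theorem~\ref{ball}. A factorization lemma needed in Section~\ref{S3} is proved in the Appendix.

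\section{Preliminaries}\label{S2}

The standard facts recalled in this section can be found in \cite{BCD,Pom}.

\subsection{Notation}
We work in the upper half-plane $\UH$, with the metric $|dz|/\Im z$, using the Cayley map that sends $0$ to $i$ and $\tau$ to $\infty$. We keep the same letters for the conjugated objects. In particular, $\Disc(L)$ is now centred at $i$; it is a Euclidean disc, hence convex. The change of variable multiplies $G\circ\varphi-\varphi'G$ by the derivative of the Cayley map at $\varphi(z)$. On $\Disc(L)$ this factor is bounded above and below in terms of $L$ and $R$. So it suffices to prove all statements in $\UH$.

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. By the Koebe distortion theorem, every univalent $H:\UH\to\C$ satisfies
\begin{equation}\label{koebe}
|H'(z)|\asymp|H'(i)|,\qquad|H(z)-H(w)|\asymp|H'(i)|\,\rho(z,w),\qquad z,w\in\Disc(L),
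\end{equation}
with constants depending only on $L$.

\subsection{Pick functions and one-parameter semigroups}
Let $\Pick$ be the closed convex cone of holomorphic functions $P$ in $\UH$ with $\Im P\ge0$. By the Schwarz--Pick lemma,
\begin{equation}\label{harnack}
|P(z)|\le e^{\rho(z,w)}|P(w)|,\qquad\Im P(z)\le e^{\rho(z,w)}\Im P(w).
\end{equation}
Hence $\{P\in\Pick:|P(i)|\le1\}$ is compact. Put $k_x(z):=1/(x-z)$ for $x\in\R$. By Nevanlinna's representation, the finite sums $\sum m_jk_{x_j}$ with $m_j>0$ are dense in $\Pick$.

A self-map $\varphi$ of $\UH$ is non-elliptic with Denjoy--Wolff point $\infty$ if and only if $\varphi-\id\in\Pick\setminus\{0\}$. By the Berkson--Porta formula, the generators of the semigroups with Denjoy--Wolff point $\infty$ are exactly the functions $P\in\Pick\setminus\{0\}$. We denote the semigroup generated by $P$ by $\exp(tP)$. It depends continuously on $P$ and satisfies
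\begin{equation}\label{flow}
P\circ\exp(tP)=\exp(tP)'\,P,\qquad\rho\big(i,\exp(tP)(i)\big)\le t\,|P(i)|.
\end{equation}
Every primitive $H$ of $1/P$ is univalent, and $H\circ\exp(tP)=H+t$.

\begin{lemma}\label{closed}
If $P\in\Pick$ and $\rho(i,\exp(P)(i))\le R$, then $|P(i)|\le C(R)$. Consequently, $\dd(\varphi)=0$ if and only if $\varphi$ is embeddable.
\end{lemma}
\begin{proof}
The bound follows from \eqref{koebe} applied to a primitive of $1/P$ at the points $i$ and $\exp(P)(i)$. If $\exp(P_j)\to\varphi$ in $\Disc(1)$, then a subsequence of $(P_j)$ therefore converges to some $P\in\Pick$, and $\varphi=\exp(P)$. The converse is clear.
\end{proof}

\subsection{Commuting self-maps}
Let $\varphi$ be non-elliptic and not a hyperbolic automorphism. By Behan's theorem \cite{Behan}, every $\psi\ne\id$ commuting with $\varphi$ has the same Denjoy--Wolff point as $\varphi$. We also use the simultaneous linearization theorem.

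\begin{theorem}[{\cite[Theorem 4.1 and formula (4.3)]{CDG}}]\label{simul}
Let $\varphi$ be univalent and non-elliptic, and let $\psi\in\Zen(\varphi)$. There is exactly one $c\in\C$ for which the system
$$H\circ\varphi=H+1,\qquad H\circ\psi=H+c$$
has a univalent solution $H$, and it is the number $c_{\varphi,\psi}$ in \eqref{coef}.
\end{theorem}

In particular, $c_{\varphi,\psi}=1/n$ if $\psi^{\circ n}=\varphi$.

\section{Univalent self-maps near the identity}\label{S3}

For holomorphic functions $A,B$ put $[A,B]:=AB'-A'B$.

\begin{lemma}\label{bracket}
Let $A,B\in\Pick$ and $\eta\in\R$. There is $P\in\Pick$ such that, everywhere in $\UH$,
\begin{equation}\label{brineq}
\big|A+B+\eta[A,B]-P\big|\le\eta^2\,\frac{|B|^2\Im A+|A|^2\Im B}{(\Im z)^2}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $A=\sum_{j\in I}m_jk_{x_j}$ and $B=\sum_{l\in J}m_lk_{x_l}$, where $I,J$ are disjoint finite sets, all the masses are positive and all the poles are distinct. We use vectors and matrices indexed by $I\cup J$. Let $X$ be the diagonal matrix with entries $x_j$, let $w$ be the vector with entries $\sqrt{m_j}$, and let $T$ be the real symmetric matrix of the quadratic form
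$$\xi^{\top}T\xi=-\eta\sum_{j\in I}\sum_{l\in J}\frac{(\sqrt{m_l}\,\xi_j-\sqrt{m_j}\,\xi_l)^2}{x_j-x_l}.$$
By the spectral theorem, $P(z):=w^{\top}(X+T-z)^{-1}w$ belongs to $\Pick$.

Fix $z\in\UH$ and take $\xi:=(X-z)^{-1}w$, so that $\xi_j=\sqrt{m_j}\,k_{x_j}(z)$. The identity $k_x-k_y=(y-x)k_xk_y$ gives
$$(T\xi)_j=\eta B\,\xi_j\quad(j\in I),\qquad(T\xi)_l=-\eta A\,\xi_l\quad(l\in J).$$
We have $\sum_I\xi_j^2=A'$ and $\sum_I|\xi_j|^2=\Im A/\Im z$, and likewise for $B$. Therefore
$$\xi^{\top}T\xi=-\eta[A,B],\qquad\|T\xi\|^2=\eta^2\,\frac{|B|^2\Im A+|A|^2\Im B}{\Im z}.$$
Applying the resolvent identity twice, we obtain
$$P(z)=w^{\top}\xi-\xi^{\top}T\xi+(T\xi)^{\top}(X+T-z)^{-1}T\xi.$$
Since $w^{\top}\xi=A+B$ and $\|(X+T-z)^{-1}\|\le1/\Im z$, this proves \eqref{brineq}.

In general, approximate $A$ and $B$ by such sums. By \eqref{brineq}, the corresponding functions $P$ are bounded at $i$, and any limit point of them has the required property.
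\end{proof}

Univalence enters through the next lemma, which is proved in the Appendix.

\begin{lemma}\label{split}
Let $\psi$ be a univalent self-map of $\UH$ with $\psi-\id\in\Pick$, and let $a\in\UH$. Then $\psi=\chi_2\circ\chi_1$, where $\chi_1,\chi_2$ are univalent, $\chi_j-\id\in\Pick$, and $\chi_1(a)=(a+\psi(a))/2$.
\end{lemma}

\begin{proposition}\label{third}
Let $\psi=\id+f$ be univalent, with $f\in\Pick$ and $0<s:=|f(i)|\le1$. For every $L>0$ there is $P\in\Pick$ such that
$$\big|f-\tfrac12ff'-P\big|\le C(L)\,s^3\quad\text{in }\Disc(L).$$
\end{proposition}
\begin{proof}
All implicit constants depend only on $L$. Let $N\ge2/s$ be a power of $2$. Repeated use of Lemma~\ref{split} gives $\psi=\psi_N\circ\dots\circ\psi_1$, where $f_k:=\psi_k-\id\in\Pick$ and $\psi_k$ maps $a_{k-1}$ to $a_k:=i+kf(i)/N$. The points $a_k$ lie in $\Disc(1)$. By \eqref{harnack} and Cauchy's estimates, $f_k$, $f_k'$ and $f_k''$ are $O(s/N)$ in $\Disc(L+2)$.

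For $z\in\Disc(L+1)$, the points $z_0:=z$, $z_k:=\psi_k(z_{k-1})$ lie in $\Disc(L+2)$. Hence $z_k-z=O(s)$, and then $z_k-z=\sum_{j\le k}f_j(z)+O(s^2)$. Taylor's formula now yields
$$f(z)=\sum_kf_k(z_{k-1})=\sum_kf_k(z)+\sum_{j<k}f_j(z)f_k'(z)+O(s^3).$$
In particular, in $\Disc(L)$ we have $f=\sum f_k+O(s^2)$ and $f'=\sum f_k'+O(s^2)$. Since $\sum f_kf_k'=O(s^2/N)=O(s^3)$, it follows that in $\Disc(L)$
\begin{align*}
f-\tfrac12ff'&=\sum_kf_k+\frac12\sum_{j<k}[f_j,f_k]+O(s^3)\\
&=\frac1{N-1}\sum_{j<k}\Big(f_j+f_k+\frac{N-1}2[f_j,f_k]\Big)+O(s^3).
\end{align*}
By Lemma~\ref{bracket}, each term of the last sum is within $O(N^2(s/N)^3)=O(s^3/N)$ of an element of $\Pick$. There are $N(N-1)/2$ terms, and $\Pick$ is a convex cone.
\end{proof}

\section{The quantitative dichotomy}\label{S4}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\varphi$ is a hyperbolic automorphism, then it is embeddable, and its own semigroup satisfies (A) and (B). So we may assume that $f:=\psi-\id\in\Pick\setminus\{0\}$. We may also assume that $\varepsilon$ is smaller than a constant depending on $R$ and $L$. Otherwise both assertions hold for the semigroup $z\mapsto z+t$, once $C$ is large enough.

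Take $H$ from Theorem~\ref{simul}, and put $X:=1/H'$ and $s:=|f(i)|$. Since $H(\varphi(i))-H(i)=1$, \eqref{koebe} gives $|X(i)|\le R_1$, with $R_1$ depending only on $R$. Put $M:=L+R+2R_1$. Below, implicit constants depend only on $R$ and $L$.

We claim that $\psi(i)\in\Disc(1/2)$. This is clear if $\varepsilon=\rho(i,\psi(i))$. If $\varepsilon=|c|$, it follows from the univalence of $H$, because by \eqref{koebe} the set $H(\Disc(1/2))$ contains a disc about $H(i)$ of radius $\gtrsim1/R_1$. Applying \eqref{koebe} to $i$ and $\psi(i)$, we get
\begin{equation}\label{size}
s\asymp\rho(i,\psi(i))\asymp|cX(i)|,\qquad\text{and hence}\quad s\lesssim\varepsilon.
\end{equation}

Let $Y:=cX$, so that $|Y|\asymp s$ in $\Disc(M+1)$. Expanding $c=H(z+f(z))-H(z)$ by Taylor's formula and dividing by $H'(z)$, we find
$$Y=f+\frac{H''}{2H'}f^2+O(s^3)=f-\frac{Y'}{2Y}f^2+O(s^3)\quad\text{in }\Disc(M+1).$$
In particular, $Y=f+O(s^2)$ there. Hence, in $\Disc(M)$, we have $Y'=f'+O(s^2)$ and $f/Y=1+O(s)$, so that $Y=f-\frac12ff'+O(s^3)$. By Proposition~\ref{third}, there is $P\in\Pick$ with
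\begin{equation}\label{key}
P=cX\,\big(1+O(s^2)\big)\quad\text{in }\Disc(M).
\end{equation}
Since $s$ is small, the last factor differs from $1$ by at most $1/2$.

\Step{Proof of (A)} Differentiating Abel's equation gives $X\circ\varphi=\varphi'X$. Since $\varphi(\Disc(L))\subset\Disc(M)$, \eqref{key} yields $P\circ\varphi-\varphi'P=O(s^3)$ in $\Disc(L)$. It remains to normalize $P$, using $|P(i)|\asymp s$, and to recall \eqref{size}.

\Step{Proof of (B)} Let $Q:=P/|c|\in\Pick$ and $\phi_t:=\exp(tQ)$. Then $|Q(i)|\le2R_1$. By \eqref{flow}, $\phi_t(z)\in\Disc(M)$ for $z\in\Disc(L)$ and $0\le t\le1$. For such $z$, \eqref{key} gives
$$H(\phi_1(z))-H(\varphi(z))=\int_0^1\Big(\frac QX\big(\phi_t(z)\big)-1\Big)dt=O\big(s^2+|\Arg c|\big).$$
Now (B) follows from \eqref{koebe}, \eqref{size} and the bound $|H'(i)|\ge1/R_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Let $C=C(R,1)$ and choose $\kappa$ with $C(\kappa^2+\kappa)<1$. If $\dd(\varphi)>0$ and some coefficient lay in the sector in (i), then Theorem~\ref{main}\,(B) would give $\dd(\varphi)<\dd(\varphi)$. Together with Lemma~\ref{closed}, this proves the dichotomy. A root of $\varphi$ of order $n$ is univalent and has coefficient $1/n$, which gives the last assertion.
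\end{proof}

\begin{remark}\label{limit}
Suppose that $\psi_j\to\id$ in $\Zen(\varphi)\setminus\{\id\}$. A subsequence of the generators given by (A) converges to a generator $G\not\equiv0$ with $G\circ\varphi=\varphi'G$. By uniqueness for the equation $\dot z=G(z)$, the semigroup of $G$ lies in $\Zen(\varphi)$. If $\varphi$ is hyperbolic and not an automorphism, then $c_{\varphi,\psi_j}>0$, so (B) shows that $\varphi$ is embeddable. Together with Corollary~\ref{dichotomy}, this recovers the dichotomies of \cite[Theorem 1.1]{CDG}.
\end{remark}

\section{Examples}\label{S5}

The first two examples prove parts (A) and (B) of Theorem~\ref{sharp}, respectively. We need the following fact: for every $P\in\Pick$ there is $Q\in\Pick$ such that
\begin{equation}\label{decomp}
z^2P(z)=-\Re P(i)-z\Im P(i)+(1+z^2)Q(z).
\end{equation}
Indeed, for $P=k_x$ this holds with $Q=x^2k_x/(1+x^2)$, and the general case follows by linearity and density.

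\begin{example}\label{ex1}
Let $A:=k_{-1/n}$, $B:=k_{1/n}$, $t:=1/(2n)$, and
$$\psi_n:=\exp(tB)\circ\exp(tA),\qquad\varphi_n:=\psi_n^{\circ n}.$$
All the expansions below are locally uniform in $\UH$. We have
$$\frac{A+B}2=-\frac1z-\frac1{n^2z^3}+O(n^{-4}),\qquad[A,B]=-\frac2{nz^4}+O(n^{-3}).$$
In particular, the double brackets of $A$ and $B$ are $O(1/n)$. By the Campbell--Hausdorff formula, $\psi_n$ agrees up to $O(n^{-4})$ with the time-one map of $t(A+B)+\frac12t^2[A,B]$. Thus it agrees up to $O(n^{-4})$ with the time-$\frac1n$ map of the vector field
$$G_n:=G+n^{-2}V,\qquad G(z):=-\frac1z,\qquad V(z):=-\frac1{z^3}-\frac1{4z^4}.$$
Consequently, $\varphi_n$ agrees up to $O(n^{-3})$ with the time-one map of $G_n$, which is defined on any given compact set for large $n$. It follows that $\varphi_n\to\phi:=\exp(G)$. Writing $\mathcal L_nW:=W\circ\varphi_n-\varphi_n'W$, we also get
\begin{equation}\label{almost}
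\mathcal L_nG_n=O(n^{-3}).
\end{equation}

We claim that
\begin{equation}\label{lower}
\max_{\Disc(1/2)}|\mathcal L_nP|\gtrsim n^{-2}\quad\text{for all large $n$ and all }P\in\Pick\text{ with }|P(i)|=1.
\end{equation}
Otherwise, along a subsequence, $\mathcal L_nP_n=o(n^{-2})$ in $\Disc(1/2)$ for some such $P_n$. Write $P_n(i)=-\alpha_n+i\beta_n$, and take $Q_n$ from \eqref{decomp}. Then
$$P_n-\beta_nG_n=\frac{\alpha_n+(1+z^2)Q_n}{z^2}-\beta_nn^{-2}V.$$
Put $\lambda_n:=|\alpha_n|+|Q_n(i)|+\beta_nn^{-2}$, and note that $\lambda_n\ge n^{-2}$. Along a further subsequence, $(P_n-\beta_nG_n)/\lambda_n$ converges to
$$W=\frac{\alpha+(1+z^2)Q}{z^2}-\beta V,\qquad\alpha\in\R,\quad\beta\ge0,\quad Q\in\Pick,\quad|\alpha|+|Q(i)|+\beta=1.$$
By \eqref{almost}, $W\circ\phi=\phi'W$, so $W/G$ is invariant under $\phi$.

In the variable $\zeta=-z^2/2\in\C\setminus(-\infty,0]$, the map $\phi$ is $\zeta\mapsto\zeta+1$. Hence $W/G$ extends to a $1$-periodic entire function of $\zeta$. By \eqref{harnack}, it has polynomial growth in $\{\Re\zeta\ge1\}$, so it is a constant $a\in\C$. That is,
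\begin{equation}\label{contra}
\alpha+(1+z^2)Q(z)-\beta z^2V(z)=-az.
\end{equation}
Since $z^2V$ has a double pole at $0$ while $Q(iy)=O(1/y)$ as $y\to0^+$, we must have $\beta=0$. Setting $z=i$ then gives $a=i\alpha$, whence $Q(z)=-\alpha/(1-iz)$. The imaginary part of this function changes sign unless $\alpha=0$. Thus $\alpha=\beta=0$ and $Q\equiv0$, a contradiction. This proves \eqref{lower}.

If $\exp(P)$ is within hyperbolic distance $\eta\le1$ of $\varphi_n$ in $\Disc(1)$, then \eqref{flow} and Cauchy's estimates give $\mathcal L_n(P/|P(i)|)=O(\eta)$ in $\Disc(1/2)$. Therefore $\dd(\varphi_n)\gtrsim n^{-2}$.

Nothing changes in this argument if $\psi_n$ is replaced by one of the maps
$$(1+n^{-4})\psi_n,\qquad\psi_n+in^{-4},\qquad\psi_n+n^{-4}.$$
The function $\psi_n-\id$ is holomorphic at $\infty$, vanishes there, and is real for large real $z$. So the first map is hyperbolic and the other two are parabolic. Along an orbit $(z_k)$ of the second map, $z_{k+1}-z_k\to in^{-4}$, so its step is zero. Along an orbit of the third, $z_{k+1}-z_k\to n^{-4}$ and $\Im z_{k+1}=(1+O(k^{-2}))\Im z_k$, so its step is positive.
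\end{example}

\begin{remark}\label{nonuni}
The non-univalent map $\psi_n(z):=z-1/(nz)$ agrees up to $O(n^{-3})$ with the time-$\frac1n$ map of $G+n^{-1}V$, where now $V(z):=1/(2z^3)$. Repeat the above argument with $n^{-1}$ in place of $n^{-2}$. Again \eqref{contra} forces $\beta=0$, since otherwise $\Im Q(iy)\to-\infty$ as $y\to0^+$. Hence $\dd(\psi_n^{\circ n})\gtrsim1/n$.
\end{remark}

\begin{example}\label{ex2}
Let
$$U(z):=-24\log(z+i)+\frac{e^{24iz}}{(z+i)^2},\qquad u:=U',\qquad v(z):=U(z+1)-U(z).$$
Then $\Im U$ is bounded in $\UH$, both $u$ and $v$ are $O(1/|z+i|)$, and $\Im u(0)=-2$. The logarithm contributes at least $6/|z+i|^2$ to $\Im v$, and the contribution of the other term has modulus at most $5/|z+i|^2$. So $\Im v\ge1/|z+i|^2$.

Let $\delta>0$ be small, let $\nu\in\{0,\delta\}$, and put
$$U_\nu(z):=U(z)+i\nu z,\qquad v_\nu:=v+i\nu,\qquad H:=\id-\delta U_\nu.$$
Then $|\Arg H'|\le\theta:=C_0\delta$, with an absolute constant $C_0$. Hence $H$ is univalent and $e^{i\theta}/H'\in\Pick$. The semigroup generated by the latter function satisfies $H\circ\psi_t=H+te^{i\theta}$.

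We next check that $H(\UH)+1\subset H(\UH)$. Fix $z\in\UH$, put $m:=\nu+1/|z+i|$, and let $\Delta\subset\UH$ be the closed disc with centre $z+1+\delta v_\nu(z)$ and radius $\frac\delta2\Im v_\nu(z)$. The equation $H(w)=H(z)+1$ can be written as
$$w=z+1+\delta v_\nu(z)+\delta\big(U_\nu(w)-U_\nu(z+1)\big).$$
For $w\in\Delta$ we have $w-z-1=O(\delta m)$, so the last term is $O(\delta^2m^2)=O(\delta^2\Im v_\nu(z))$. For small $\delta$ the right-hand side therefore maps $\Delta$ into itself, and there is a solution $w\in\Delta$. Thus $\varphi:=H^{-1}\circ(H+1)$ is a univalent self-map, and uniformly in $\UH$,
$$\varphi(z)=z+1+\delta v(z)+O(\delta^2),\qquad\Im\varphi(z)\ge\Im z+\delta\nu/2.$$
So $\varphi$ is parabolic. Its step is zero if $\nu=\delta$. It is positive if $\nu=0$, because $H(\UH)$ then lies in a horizontal half-plane. By Theorem~\ref{simul}, $c_{\varphi,\psi_t}=te^{i\theta}$.

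It remains to show that $\dd(\varphi)\gtrsim\delta$. Otherwise, along a sequence $\delta\to0$, there are $P_\delta\in\Pick$ with $\exp(P_\delta)=\varphi+o(\delta)$ in $\Disc(1)$. This means that
\begin{equation}\label{integral}
\int_0^1P_\delta\big(\exp(tP_\delta)(z)\big)\,dt=1+\delta v(z)+o(\delta),\qquad z\in\Disc(1).
\end{equation}
By Lemma~\ref{closed} and \eqref{flow}, these trajectories stay in a fixed compact set. Taking imaginary parts and using \eqref{harnack}, we get $\Im P_\delta(i)=O(\delta)$. Hence $P_\delta=\Re P_\delta(i)+O(\delta)$ locally uniformly, and \eqref{integral} gives $\Re P_\delta(i)=1+O(\delta)$. A subsequence of $(P_\delta-1)/\delta$ therefore converges to some $Q\in\Pick$, and
$$\int_0^1Q(z+t)\,dt=v(z)=\int_0^1u(z+t)\,dt,\qquad z\in\UH.$$
Thus $Q-u$ is $1$-periodic with mean zero. Since $u(z+k)\to0$ as $k\to\infty$, periodicity gives $\Im(Q-u)\ge0$, and so $\Im(Q-u)\equiv0$. Then $\Im u\ge0$ in $\UH$, contrary to $\Im u(0)=-2$.
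\end{example}

The last example shows that the constant in Theorem~\ref{main}\,(B) cannot be independent of $R$.

\begin{example}\label{exR}
Let $\Gamma:=[1,1+i]\cup[1+i,\frac54+i]$, and let $\sigma$ map $\UH$ conformally onto $D:=\UH\setminus\bigcup_{k\ge0}2^{-k}\Gamma$, with $\sigma(z)=z+O(1)$ at $\infty$. The self-map $\psi:=\sigma^{-1}\circ(2\sigma)$ is hyperbolic, and $2^{-n}\psi^{\circ n}\to\sigma$. We claim that $\dd(\psi^{\circ n})\not\to0$.

Otherwise $\sigma_n:=2^{-n}\exp(P_n)\to\sigma$ for some $P_n\in\Pick$. By \eqref{flow}, the Pick functions $A_n:=P_n/|P_n(i)|$ and $B_n(z):=2^{-n}A_n(2^nz)$ satisfy $B_n\circ\sigma_n=\sigma_n'A_n$. Along a subsequence we obtain $B\circ\sigma=\sigma'A$ with $A,B\in\Pick\setminus\{0\}$. Then $D$ is invariant under $\exp(tB)$, so short backward trajectories of $B$ issuing from $\Gamma\cap\UH$ stay in $\Gamma$. Hence $B$ is real on the horizontal part of $\Gamma$, and is therefore a non-zero real constant. But $B$ must also be tangent to the vertical part, a contradiction.
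\end{example}

\section{Self-maps of the unit ball}\label{S6}

For $(z,w)\in\C\times\C^{d-1}$ put $r(z,w):=\Re z-\|w\|^2$. We identify the ball with the Siegel domain $\mathcal S:=\{r>0\}$, and write $\Pi:=\{\Re z>0\}$. We use two standard facts. Continuous semigroups in $\mathcal S$ are differentiable in $t$ \cite{Abate}. If the iterates of a holomorphic self-map $\chi$ of $\mathcal S$ tend to the boundary point $\infty$, then $r\circ\chi\ge r$ \cite{MacCluer}.

The translation $T(\zeta,w):=(\zeta+1,w)$ of $\C^d$ is the time-one map of each of the affine flows
$$\Psi^a_t(\zeta,w):=\big(\zeta+t+2a(w_1(t)-w_1),\,w_1(t),\,w_2,\dots,w_{d-1}\big),\qquad w_1(t):=a+e^{-2\pi it}(w_1-a),$$
where $a>0$. We construct a copy of the ball that is invariant under small steps of such flows, with $a\to\infty$, but under no semigroup containing $T$.

\begin{proof}[Proof of Theorem~\ref{ball}]
Let $b_1:=1/16$. The numbers $0<b_{j+1}\le b_j^6$ will be chosen inductively. Let $\mu$ be the measure of total mass $1/8$ that has mass $b_l$ at the point $b_l^2$ for each $l\ge1$ and the remaining mass at the point $1$. Define $\mu_j$ in the same way, using only $l\le j$. Put
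$$h(z):=z+i\int\log(z+\xi)\,d\mu(\xi),\qquad p(z):=\int\frac{d\mu(\xi)}{z+\xi},$$
and define $h_j,p_j$ similarly. Then $h'=1+ip$ has positive imaginary part in $\Pi$, so $h$ is univalent there. Hence $F(z,w):=(h(z),w)$ maps $\mathcal S$ biholomorphically onto a domain $\Omega\subset\C^d$. Note that
\begin{equation}\label{tail}
\sup_\Pi|h-h_j|\le\sum_{l>j}2b_l\log(1/b_l).
\end{equation}

\Step{Step 1: flows at a finite stage} Suppose $b_1,\dots,b_j$ have been chosen. Put $\eta:=b_j^2$ and $a=a_j:=2/b_j$. For $\Re z>-\eta/2$ write $x:=\Re z+\eta$, so that $x>\eta/2$ and $a\sqrt x\ge1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Re p_j\ge x\int\frac{d\mu_j(\xi)}{|z+\xi|^2}\ge8x|p_j|^2.
\end{equation}
Hence $\Re\big((1-i/\eta)h_j'\big)\ge1-|p_j|+4|p_j|^2\ge1/2$, and therefore
\begin{equation}\label{lip}
|h_j(z)-h_j(z')|\ge\tfrac14\eta\,|z-z'|\qquad\text{if }\Re z,\ \Re z'>-\eta/2.
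\end{equation}

Pull back the flow $\Psi_t^a$ to the domain $\{r>-\eta/2\}$ by the map $(z,w)\mapsto(h_j(z),w)$. With $Y:=4\pi ia(a-w_1)$, its trajectories satisfy
$$\dot z=\frac{1+Y}{h_j'(z)},\qquad\frac d{dt}\|w\|^2=\Re Y.$$
Write $1/h_j'=1-iq$. Then $1/q=1/p_j+i$, so \eqref{CS} gives $\Re q\ge8x|q|^2$. Using $|w_1|\le\sqrt x$ and putting $y:=a\sqrt x\,|q|$, we obtain
$$\dot r=1+\Im q+4\pi a\Re\big(q(a-w_1)\big)\ge1-(1+4\pi)y+32\pi y^2\ge1-\frac{(1+4\pi)^2}{128\pi}>\frac12.$$
By \eqref{lip}, trajectories are bounded on bounded time intervals. So they exist for all $t\ge0$, and $r$ increases along them by at least $t/2$.

\Step{Step 2: the roots} Choose a multiple $n_j$ of $j!$ with $n_j\ge ja_j^2$, and put $\gamma:=1/(4n_j)$, so that $\gamma<\eta/2$. By \eqref{tail}, we can choose $b_{j+1}$ so small that
$$\sup_\Pi|h-h_j|<\eta\gamma/4,$$
whatever the later choices are. This completes the induction.

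Let $(z,w)\in\mathcal S$. By \eqref{lip} and Rouch\'e's theorem, $h(z)=h_j(z_1)$ for some $z_1$ with $|z_1-z|<\gamma$. Thus $r(z_1,w)>-\gamma$. By Step~1,
$$\Psi^{a_j}_{1/n_j}\big(h(z),w\big)=\big(h_j(z_2),w'\big),\qquad\text{where }r(z_2,w')>\gamma.$$
By Rouch\'e's theorem again, $h_j(z_2)=h(z')$ for some $z'$ with $|z'-z_2|<\gamma$, and then $(z',w')\in\mathcal S$. This shows that $\Psi^{a_j}_{1/n_j}(\Omega)\subset\Omega$. Therefore
$$\psi_j:=F^{-1}\circ\Psi^{a_j}_{1/n_j}\circ F,\qquad\varphi:=F^{-1}\circ T\circ F$$
are univalent self-maps of $\mathcal S$ with $\psi_j^{\circ n_j}=\varphi$. Since $a_j^2/n_j\to0$, we have $\psi_j\to\id$.

Let $u:=\Re h^{-1}$. Since $h(z)=z+O(\log|z|)$ at $\infty$, Rouch\'e's theorem shows that for each $\zeta\in\C$ and all large $m$, the point $h^{-1}(\zeta+m)$ exists and equals $m+O(\log m)$. As $\Re h(z)=\Re z-\int\arg(z+\xi)\,d\mu(\xi)$, it follows that
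\begin{equation}\label{asym}
u(\zeta+m)=\Re\zeta+m+o(1)\qquad\text{as }m\to+\infty.
\end{equation}
So the open sets $T^{-m}(\Omega)$ increase to $\C^d$. Moreover, $r$ grows linearly along the orbits of $\varphi$, so $\varphi$ is parabolic with Denjoy--Wolff point $\infty$.

\Step{Step 3: $\varphi$ is not embeddable} Suppose that $\Phi_t(\zeta,w)=(\zeta_t,w_t)$ is a continuous semigroup in $\Omega$ with $\Phi_1=T$. For $t>0$, the orbits of $F^{-1}\circ\Phi_t\circ F$ stay at bounded Kobayashi distance from those of $\varphi$, so they tend to $\infty$. Hence
\begin{equation}\label{horo}
u(\zeta_t)-\|w_t\|^2\ge u(\zeta)-\|w\|^2\qquad\text{in }\Omega.
\end{equation}
The maps $\Phi_t$ commute with $T$, so they extend to a semigroup of entire self-maps of $\C^d$. Apply \eqref{horo} at $(\zeta+m,w)$ and let $m\to\infty$. By \eqref{asym},
$$\Lambda_t:=r\circ\Phi_t-r\ge0\qquad\text{in }\C^d.$$
Since $\Lambda_{s+t}=\Lambda_s+\Lambda_t\circ\Phi_s$ and $\Lambda_1\equiv1$, we have $0\le\Lambda_t\le1$ for $0\le t\le1$.

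The inequality $\Lambda_t\ge0$ reads
$$\Re(\zeta_t-\zeta)+\|w\|^2\ge\|w_t\|^2.$$
By Liouville's theorem, $\zeta_t-\zeta$ is a polynomial in $w$ that does not depend on $\zeta$, and then so is $w_t$. Thus, for $t\le1$, $\Lambda_t$ is a bounded real polynomial, that is, a constant. Being additive and non-negative, it equals $t$.

Now take $w=0$. Then $\zeta_t=\zeta+\beta(t)$ with $\Re\beta(t)=t+\|w_t\|^2=t+O(t^2)$. Hence $\beta'(0)=1+i\omega$ for some $\omega\in\R$. Differentiating \eqref{horo} at $t=0$, we get $\Re\big((1+i\omega)/h'\big)\ge0$, that is,
\begin{equation}\label{last}
1-\Im p+\omega\Re p\ge0\qquad\text{in }\Pi.
\end{equation}
By continuity, \eqref{last} also holds at the points $-ib_j^{3/2}$. At such a point, with $j\ge2$,
$$\Im p\ge\frac{b_j^{5/2}}{b_j^4+b_j^3}\ge\frac1{2b_{j-1}^{3}},\qquad0\le\Re p\le\frac1{b_{j-1}^{2}}+\sum_{l\ge j}\frac{b_l^3}{b_j^3}\le\frac1{b_{j-1}^{2}}+2.$$
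For large $j$ this contradicts \eqref{last}.
\end{proof}

\section{Appendix}

We use the following consequence of the classical Loewner--Kufarev theory; see \cite[Chapter~6]{Pom}. If a univalent self-map $g$ of $\UH$ fixes a point $\sigma\in\UH$, then $g=\tilde g_t\circ g_t$ for $0\le t\le1$, where both factors are univalent self-maps fixing $\sigma$, the map $g_t$ depends continuously on $t$, $g_0=\id$ and $g_1=g$.

\begin{proof}[Proof of Lemma~\ref{split}]
If $\Im\psi(a)=\Im a$, then $\psi$ is a real translation and the assertion is obvious. So let $\Im\psi(a)>\Im a$, and put $m:=(a+\psi(a))/2$.

Take the maps $(1-1/k)\psi$ in the disc coordinate and transfer them to $\UH$. As in Wolff's proof of the Denjoy--Wolff theorem, we obtain univalent self-maps $\psi_k\to\psi$ with fixed points $\sigma_k\to\infty$. Note that, locally uniformly in $z$ and $w$,
\begin{equation}\label{busemann}
\rho(z,\sigma_k)-\rho(w,\sigma_k)\to\log\frac{\Im w}{\Im z}.
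\end{equation}
Hence $\rho(\psi_k(a),\sigma_k)<\rho(m,\sigma_k)<\rho(a,\sigma_k)$ for large $k$.

Apply the above factorization to $g=\psi_k$, and choose $t$ with $\rho(g_t(a),\sigma_k)=\rho(m,\sigma_k)$. Inserting a rotation about $\sigma_k$ and its inverse between the factors, we get $\psi_k=\chi_{2,k}\circ\chi_{1,k}$. Here both factors are univalent and fix $\sigma_k$, while $\chi_{1,k}(a)=m$ and $\chi_{2,k}(m)=\psi_k(a)$.

Along a subsequence, the factors converge to self-maps $\chi_1,\chi_2$ of $\UH$ with $\chi_2\circ\chi_1=\psi$ and $\chi_1(a)=m$. These are not constant, so they are univalent. Finally, by \eqref{busemann}, the inequalities $\rho(\chi_{j,k}(z),\sigma_k)\le\rho(z,\sigma_k)$ give $\Im\chi_j(z)\ge\Im z$ in the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abate} M. Abate, \emph{The infinitesimal generators of semigroups of holomorphic maps}, Ann. Mat. Pura Appl. \textbf{161} (1992), 167--180.
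\bibitem{AW} M. Anshelevich and J. D. Williams, \emph{Limit theorems for monotonic convolution and the Chernoff product formula}, arXiv:1209.4260.
\bibitem{Behan} D. F. Behan, \emph{Commuting analytic functions without fixed points}, Proc. Amer. Math. Soc. \textbf{37} (1973), 114--120.
\bibitem{LFM} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal, \emph{Infinitesimal generators associated with semigroups of linear fractional maps}, J. Anal. Math. \textbf{102} (2007), 119--142.
\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal, \emph{Continuous semigroups of holomorphic self-maps of the unit disc}, Springer, 2020.
\bibitem{BR} F. Bracci and O. Roth, \emph{Semigroup-fication of univalent self-maps of the unit disc}, arXiv:2002.08252.
\bibitem{CDG} M. D. Contreras, S. D\'iaz-Madrigal and P. Gumenyuk, \emph{Centralizers of non-elliptic univalent self-maps and the embeddability problem in the unit disc}, arXiv:2311.04134.
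\bibitem{CDG1} M. D. Contreras, S. D\'iaz-Madrigal and P. Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps I: zero hyperbolic step}, arXiv:2508.02809.
\bibitem{CDG2} M. D. Contreras, S. D\'iaz-Madrigal and P. Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps II: positive hyperbolic step}, arXiv:2607.19527.
\bibitem{CDG3} M. D. Contreras, S. D\'iaz-Madrigal and P. Gumenyuk, \emph{On generalized embeddability of a non-elliptic self-map}, arXiv:2610.19225.
\bibitem{Cowen} C. C. Cowen, \emph{Commuting analytic functions}, Trans. Amer. Math. Soc. \textbf{283} (1984), 685--695.
\bibitem{EGRS} M. Elin, V. Goryainov, S. Reich and D. Shoikhet, \emph{Fractional iteration and functional equations for functions analytic in the unit disk}, Comput. Methods Funct. Theory \textbf{2} (2002), 353--366.
\bibitem{MacCluer} B. D. MacCluer, \emph{Iterates of holomorphic self-maps of the unit ball in $\C^N$}, Michigan Math. J. \textbf{30} (1983), 97--106.
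\bibitem{Mino} A. Mino, \emph{Centralizers of elliptic univalent self-maps and the embeddability problem in the unit disc}, arXiv:2611.08944.
\bibitem{Pom} Ch. Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.
\end{thebibliography}

\end{document}
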